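\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exponential decay for discrete Schr\"odinger operators]{A short proof of exponential decay of eigenfunctions for discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an eigenfunction of $H=\Delta+V$ on $\Z^d$ decays exponentially if the Mourre estimate holds at its eigenvalue. We assume only that $V$ and its commutator with the discrete generator of dilations are bounded. The result contains Mandich's theorem on sub-exponential decay and answers his question about exponential decay for $d\ge2$. The argument is that of Froese and Herbst, with a lattice version of the weight-dependent conjugate operator of Herbst and Skibsted. Mandich's one-dimensional theorem is obtained as a consequence.
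\end{abstract}

\maketitle

\section{Introduction}

For an eigenvalue at positive distance from the essential spectrum of a Schr\"odinger operator, exponential decay of the eigenfunction follows from the methods of Combes and Thomas \cite{CT} or Agmon \cite{A}. Froese and Herbst \cite{FH} showed that on $\R^d$ the commutator estimate of Mourre \cite{Mo} can take the place of the spectral gap, so that embedded eigenvalues are covered too. Herbst and Skibsted \cite{HS} treated elliptic operators of higher order. Mandich \cite{Ma} brought the Froese--Herbst method to $\Z^d$. He obtained decay like $\exp(-|n|^\gamma)$ for all $\gamma<2/3$, and a more precise theorem for $d=1$. Exponential decay for $d\ge2$ was left open. Recently Ganguly and Liu \cite{GL} used Carleman estimates to prove exponential decay, and then absence of eigenvalues, at the non-critical energies inside the band on $\Z^2$, for potentials that are $O(|n|^{-1-\varepsilon})$. Here we prove both of Mandich's main theorems, in a stronger form, from one elementary inequality.

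We work in the setting of \cite{Ma}. Let $\H:=\ell^2(\Z^d)$, let $\ell_0$ be the subspace of finitely supported sequences, and let $\omega,\omega'$ always range over the $2d$ unit vectors $\pm e_1,\dots,\pm e_d$. Given a bounded real sequence $V$, put
\[
H:=\Delta+V,\qquad (\Delta u)(n):=\sum_\omega\big(u(n)-u(n+\omega)\big).
\]
Functions are identified with multiplication operators. Decay is measured by the domains of
\[
\vartheta_{\alpha,\gamma}:=\exp(\alpha\rho^\gamma),\qquad \vartheta_\alpha:=\vartheta_{\alpha,1},\qquad\text{where}\quad \rho(x):=\sqrt{1+|x|^2}.
\]
The discrete generator of dilations $A$ is the closure of the operator given on $\ell_0$ by
\begin{equation}\label{defA}
(\i Au)(n):=\sum_\omega\big(n\cdot\omega+\tfrac12\big)\,u(n+\omega).
\end{equation}
The assumptions on the potential are the following.

\smallskip
\noindent\textbf{Hypothesis 1}: $\ \sup_{n\in\Z^d}\big|n_i\big(V(n)-V(n-e_i)\big)\big|<\infty$ for $i=1,\dots,d$.

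\noindent\textbf{Hypothesis 2}: $\ V(n)\to0$ as $|n|\to\infty$.
\smallskip

Under Hypothesis 1 the commutator $[H,\i A]$ extends from $\ell_0$ to a bounded operator $M$; see \eqref{M} below. As $\ell_0$ is a core for $A$, this is the operator $[H,\i A]_\circ$ of \cite{Ma}. Let $\Theta(H)$ be the set of $E\in\R$ at which the Mourre estimate holds. This means that for some open interval $\Sigma\ni E$, some $\eta>0$ and some compact operator $K$,
\begin{equation}\label{Mourre}
PMP\ge\eta P+K,\qquad\text{where}\quad P:=\1_\Sigma(H).
\end{equation}
Real numbers outside $\Theta(H)$ are called \emph{thresholds}. In one dimension we prove:

\begin{theorem}\label{thm1}
Let $d=1$ and let $V$ satisfy Hypotheses 1 and 2. Let $\psi\in\H$ be a non-zero solution of $H\psi=E\psi$, and set $\alpha_\psi:=\sup\{\alpha\ge0:\psi\in\D(\vartheta_\alpha)\}$. Then $\alpha_\psi<\infty$, and
\[
\theta_E:=2+\frac{E-2}{\cosh\alpha_\psi}
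\]
is a threshold. Moreover, $\theta_E$ is the point of $[0,4]$ nearest to $E$. In particular, $H$ has no eigenvalue in $[0,4]\cap\Theta(H)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Ma}. The function $\alpha\mapsto2+(E-2)/\cosh\alpha$ is continuous and monotone, so for $E\ne2$ our $\theta_E$ is the supremum or infimum considered there. For $E=2$ the conclusion is that $2$ is a threshold. The other alternative allowed in \cite{Ma} is $\alpha_\psi=\infty$, which forces $\psi=0$.
\end{remark}

Theorem \ref{thm1} will be deduced from the main result, which holds in every dimension and does not require $V$ to decay.

\begin{theorem}\label{thm2}
Let $d\ge1$ and let $V$ satisfy Hypothesis 1. For each $E\in\Theta(H)$ there is $\alpha>0$ such that every solution $\psi\in\H$ of $H\psi=E\psi$ belongs to $\D(\vartheta_\alpha)$. Consequently $\psi\in\D(\vartheta_{\beta,\gamma})$ for all $\beta\ge0$ and $0\le\gamma<1$.
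\end{theorem}

The last assertion, restricted to $\gamma<2/3$, is \cite[Theorem 1.5]{Ma}. The proof there rests on an exact expansion of $[e^FAe^F,\Delta]$ for a radial weight $F$, whose many remainder terms are computed in an appendix and then estimated. Two further commutator arguments are used for $d=1$.

The source of the difficulty can be described as follows. On $\R^d$, the antisymmetric part of $e^FHe^{-F}$ is, to leading order, a positive function $g$ times the generator of dilations. Pairing the two gives a square, which can be discarded. On $\Z^d$ the antisymmetric part contains $\sinh\nabla F$ in place of $\nabla F$, and the pairing leaves an error of size $|n|\,|\nabla F|^3$. For $F=\rho^\gamma$ this tends to zero only if $\gamma<2/3$.

We remove this error by multiplying each coefficient of $\i A$ by $\sinh(\nabla F)/\nabla F$. In other words, our conjugate operator is essentially the antisymmetric part divided by $g$. This idea is due to Herbst and Skibsted \cite[Section 7]{HS}, who use it, with the same weight as below, in a pseudodifferential setting on $\R^d$. The point added here is that on the lattice each coefficient of $\i A$ changes only by a slowly varying factor close to $1$. Under Hypothesis 1 alone, the commutator then stays close to $M$ in norm, and the given Mourre estimate still applies. The overall strategy comes from \cite{FH}, and the final cut-off is the one used in \cite{CFKS} and \cite{Ma}. No result from these works is needed in the proofs.

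Section \ref{multi} contains the proof of Theorem \ref{thm2}, and Section \ref{one} that of Theorem \ref{thm1}.

\section{The multidimensional case: proof of Theorem \ref{thm2}}\label{multi}

Hypothesis 1 is assumed throughout this section. For a family $k=(k_\omega)$ of real functions on $\Z^d$, define
\[
(T(k)u)(n):=\sum_\omega k_\omega(n)\,u(n+\omega),\qquad\text{so that}\quad\|T(k)\|\le2d\sup|k|.
\]
Call $k$ \emph{even} if $k_{-\omega}(n+\omega)=k_\omega(n)$, and \emph{odd} if $k_{-\omega}(n+\omega)=-k_\omega(n)$. On $\ell_0$, the operator $T(k)$ is symmetric in the first case and antisymmetric in the second. For a real function $h$, let $\nabla h$ be the odd family $\nabla_\omega h(n):=h(n+\omega)-h(n)$. Products and functions of families are taken for each $\omega$ and $n$ separately. Directly from the definition, on $\ell_0$,
\begin{equation}\label{comm}
\begin{aligned}
[V,T(b)]&=-T(b\,\nabla V),\\
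\big([T(c),T(b)]u\big)(n)&=\sum_{\omega,\omega'}\big(c_\omega\nabla_\omega b_{\omega'}-b_{\omega'}\nabla_{\omega'}c_\omega\big)(n)\,u(n+\omega+\omega').
\end{aligned}
\end{equation}
In this notation $H=2d+V-T(1)$ and $\i A=T(a)$, where $a_\omega(n):=n\cdot\omega+\frac12$ is odd. Since $\nabla_\omega a_{\omega'}=\omega\cdot\omega'$, we get
\begin{equation}\label{M}
(Mu)(n)=-\big(T(a\nabla V)u\big)(n)-\sum_{\omega,\omega'}(\omega\cdot\omega')\,u(n+\omega+\omega').
\end{equation}
Hypothesis 1 and the boundedness of $V$ show that $a\nabla V$ is bounded, and hence so is $M$.

For $0<\alpha\le1$ and $s>0$ we use the bounded weight
\[
F:=\frac{\alpha\rho}{1+s\rho},\qquad\text{and we set}\quad H_F:=e^FHe^{-F}.
\]
In this section $C$ and the constants implied by $O(\cdot)$ depend only on $d$ and $V$. In particular they are independent of $\alpha$ and $s$.

\begin{proposition}\label{key}
We have $\|H_F-H\|\le C\alpha$, and for all $E\in\R$ and $u\in\ell_0$,
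\begin{equation}\label{upper}
\langle u,Mu\rangle\le C\|u\|\,\big(\alpha\|u\|+\|\rho\,(H_F-E)u\|\big).
\end{equation}
\end{proposition}

\begin{proof}
As a function on $\R^d$, $F$ has gradient $g(x)x$, where $g:=\alpha\rho^{-1}(1+s\rho)^{-2}$. We have $0<g\le\alpha/\rho$, and the gradient of $g$ has length at most $3g/\rho$. So the Hessian of $F$ has norm at most $4\alpha/\rho$. By Taylor's formula, the odd family $f:=\nabla F$ satisfies
\begin{equation}\label{f}
|f|\le\alpha,\qquad \nabla_{\omega'}f_\omega=O(\alpha/\rho),\qquad f=ga+O(\alpha/\rho).
\end{equation}
Since $H_F=2d+V-T(e^{-f})$, the first bound gives $\|H_F-H\|\le C\alpha$.

Let $\sigma(t):=\sinh(t)/t$, with $\sigma(0):=1$, and put
\[
c:=\cosh f,\qquad b:=\sigma(f)\,a,\qquad X:=2d+V-T(c),\qquad B:=T(b).
\]
The family $c$ is even and $b$ is odd, so $X$ is symmetric and $B$ is antisymmetric. Also $\|\rho^{-1}B\|\le C$, because $b=O(\rho)$. By \eqref{f}, $\sinh f=\sigma(f)f=gb+O(\alpha/\rho)$. As $e^{-f}=c-\sinh f$, this yields
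\begin{equation}\label{split}
H_F=X+gB+R,\qquad\text{with}\quad\|\rho R\|\le C\alpha.
\end{equation}

Next we compare $[X,B]$ with $M$. The functions $\cosh$ and $\sigma$ are Lipschitz on $[-1,1]$ and equal to $1$ at $0$. By \eqref{f}, both $c$ and $\sigma(f)$ are therefore $1+O(\alpha)$, with first differences $O(\alpha/\rho)$. Hence
\[
\nabla_\omega b_{\omega'}(n)=\sigma\big(f_{\omega'}(n+\omega)\big)\,\omega\cdot\omega'+a_{\omega'}(n)\,\nabla_\omega\big[\sigma(f_{\omega'})\big](n)=\omega\cdot\omega'+O(\alpha),
\]
and the coefficients in \eqref{comm} are
\[
b\,\nabla V=a\nabla V+O(\alpha),\qquad c_\omega\nabla_\omega b_{\omega'}-b_{\omega'}\nabla_{\omega'}c_\omega=\omega\cdot\omega'+O(\alpha).
\]
Comparison with \eqref{M} shows that $\|[X,B]-M\|\le C\alpha$.

Finally, let $u\in\ell_0$. Using \eqref{split} and $\Re\langle u,Bu\rangle=0$, we obtain
\begin{align*}
2\Re\big\langle(H_F-E)u,Bu\big\rangle
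&=\langle u,[X,B]u\rangle+2\|\sqrt g\,Bu\|^2+2\Re\langle\rho Ru,\rho^{-1}Bu\rangle\\
&\ge\langle u,Mu\rangle-C\alpha\|u\|^2.
\end{align*}
The left side is at most $2\|\rho\,(H_F-E)u\|\,\|\rho^{-1}Bu\|$, and \eqref{upper} follows.
\end{proof}

The matching lower bound is a standard way of writing the Mourre estimate without spectral projections.

\begin{lemma}\label{lower}
If $E\in\Theta(H)$, there are a constant $C_0$ and a finite set $\Lambda\subset\Z^d$ such that, with $\eta$ as in \eqref{Mourre},
\[
\tfrac\eta2\|u\|^2\le\langle u,Mu\rangle+C_0\|u\|\,\big(\|(H-E)u\|+\|\1_\Lambda u\|\big)\qquad\text{for all }u\in\H.
\]
\end{lemma}

\begin{proof}
Let $P^\perp:=1-P$. From $M=PMP+P^\perp M+PMP^\perp$ and \eqref{Mourre} we get
\[
\langle u,Mu\rangle\ge\eta\|u\|^2-(\eta+2\|M\|)\,\|u\|\,\|P^\perp u\|-\|u\|\,\|Ku\|.
\]
The spectral theorem gives $\|P^\perp u\|\le\delta^{-1}\|(H-E)u\|$ whenever $(E-\delta,E+\delta)\subset\Sigma$. Since $K$ is compact, $\|K(1-\1_\Lambda)\|\le\eta/2$ for some finite $\Lambda$, and then $\|Ku\|\le\frac\eta2\|u\|+\|K\|\,\|\1_\Lambda u\|$.
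\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{key}, $\|(H-E)u\|\le\|\rho\,(H_F-E)u\|+C\alpha\|u\|$. Insert this and \eqref{upper} in Lemma \ref{lower}. The result is
\[
\|u\|\le C_1\big(\alpha\|u\|+\|\rho\,(H_F-E)u\|+\|\1_\Lambda u\|\big),\qquad u\in\ell_0,
\]
with $C_1\ge1$ independent of $\alpha$ and $s$. Fix $\alpha:=1/(2C_1)$. Then, for all $s>0$,
\begin{equation}\label{apriori}
\|u\|\le2C_1\big(\|\rho\,(H_F-E)u\|+\|\1_\Lambda u\|\big),\qquad u\in\ell_0.
\end{equation}
For $L\ge1$ let $\chi_L(n):=\min\{1,(2-|n|/L)_+\}$, and take $u:=e^F\chi_L\psi$. The eigenvalue equation gives
\[
(H_F-E)u=e^F[H,\chi_L]\psi=-e^F\,T(\nabla\chi_L)\psi.
\]
Now $|\nabla\chi_L|\le1/L$, and $\nabla\chi_L$ vanishes unless $L-1\le|n|\le2L+1$. Thus $\rho|\nabla\chi_L|\le4$, and for fixed $s$,
\[
\|\rho\,(H_F-E)u\|\le8d\,e^{\alpha/s}\,\|\1_{\{|n|\ge L-2\}}\psi\|\longrightarrow0\qquad\text{as }L\to\infty.
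\]
So \eqref{apriori} yields $\|e^F\psi\|\le2C_1\|\1_\Lambda e^{\alpha\rho}\psi\|$. The right side is finite and independent of $s$. Letting $s\downarrow0$, we conclude by monotone convergence that $e^{\alpha\rho}\psi\in\H$. The last assertion of the theorem holds because $\beta\rho^\gamma-\alpha\rho$ is bounded above when $\gamma<1$.
\end{proof}

\section{The one-dimensional case: proof of Theorem \ref{thm1}}\label{one}

Let $d=1$ and assume Hypotheses 1 and 2. The rate $\alpha_\psi$ can now be read off from the recurrence
\begin{equation}\label{rec}
\psi(n+1)+\psi(n-1)=(2-E+V(n))\,\psi(n).
\end{equation}
The next lemma is a case of the classical Poincar\'e--Perron theory (see \cite{P}), and we include a proof.

\begin{lemma}\label{rate}
Define $\kappa\ge0$ by $\cosh\kappa=\max\{1,|E-2|/2\}$. Every non-zero solution $\psi\in\H$ of \eqref{rec} has $\alpha_\psi=\kappa$.
\end{lemma}

\begin{proof}
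The column vectors $\Psi_n:=(\psi(n),\psi(n+1))$ satisfy
\[
\Psi_{n-1}=Q_n\Psi_n,\qquad Q_n:=\begin{pmatrix}2-E+V(n)&-1\\1&0\end{pmatrix}.
\]
Since $\det Q_n=1$, no $\Psi_n$ vanishes. The limit $Q$ of $Q_n$ has determinant $1$ and trace $2-E$, so its spectral radius is $e^\kappa$. Given $\beta>\kappa$, choose a norm on $\C^2$ for which $\|Q\|<e^\beta$. For large $n$ we have $\|Q_n\|\le e^\beta$, so the positive sequence $e^{\beta n}\|\Psi_n\|$ is eventually non-decreasing. Therefore $\psi\notin\D(\vartheta_\beta)$, which proves $\alpha_\psi\le\kappa$.

This settles the case $\kappa=0$. Otherwise let $0<\beta<\kappa$. Choose $L\ge0$ so that $|2-E+V(n)|\ge2\cosh\beta$ for $|n|>L$. Then choose $D$ so that $w(n):=|\psi(n)|-De^{-\beta|n|}\le0$ for $|n|\le L$. By \eqref{rec},
\[
2\cosh(\beta)\,w(n)\le w(n+1)+w(n-1)\qquad\text{for }|n|>L,
\]
so $w$ cannot attain a positive maximum. As $w$ tends to zero at infinity, $w\le0$ everywhere. Hence $\alpha_\psi\ge\beta$, and so $\alpha_\psi\ge\kappa$.
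\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{rate}, $\alpha_\psi$ is finite and $\theta_E$ is the point of $[0,4]$ nearest to $E$. If $E\in[0,4]$, then $\alpha_\psi=0$, so $\theta_E=E$ is a threshold by Theorem \ref{thm2}.

It remains to check that each $\theta\in\{0,4\}$ is a threshold. Take $\zeta\in C_c^\infty(\R\setminus\{0\})$ with $\int|\zeta|^2=1$, and set
\[
u_L(n):=(\pm1)^nL^{-1/2}\zeta(n/L),
\]
with the upper sign for $\theta=0$ and the lower sign for $\theta=4$. As $L\to\infty$, we have $\|u_L\|\to1$ and the support of $u_L$ leaves every finite set, so $\|Vu_L\|\to0$. Taylor's formula gives $\|(\Delta-\theta)u_L\|=O(L^{-2})$. It also gives $\|Au_L\|=O(1)$, because
\[
(\i Au)(n)=n\big(u(n+1)-u(n-1)\big)+\tfrac12\big(u(n+1)+u(n-1)\big).
\]
Therefore
\[
\|(H-\theta)u_L\|\to0\qquad\text{and}\qquad\langle u_L,Mu_L\rangle=2\Re\big\langle(H-\theta)u_L,\i Au_L\big\rangle\to0.
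\]
The inequality of Lemma \ref{lower} at the energy $\theta$ thus fails for large $L$, and $\theta\notin\Theta(H)$.
\end{proof}

\end{document}
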